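\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,eucal}

\newcommand{\kk}{\Bbbk}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ds}{D_{\mathrm{s}}}
\newcommand{\Dn}{D_{\mathrm{n}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Regular derivations and a determinantal variety]{Regular derivations of truncated polynomial rings and a determinantal variety}
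\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50. Secondary 13A50, 14M12}

\begin{abstract}
Let $\LL$ be the Lie algebra of derivations of the truncated polynomial ring $\OO_n$ over an algebraically closed field of characteristic $p>2$, where $(p,n)\ne(3,1)$, and let $\psi\colon\LL\to\A^n$ be its adjoint quotient map. Premet proved that Kostant's differential criterion for regularity is valid in $\LL$, found a normal form for the regular elements, and showed that the normal fibres of $\psi$ are exactly those made up of regular semisimple elements. We give a short, self-contained proof of these results. It rests on one observation: the derivations killing a nonconstant element of $\OO_n$ are cut out by the maximal minors of a $p^n\times(p^n-1)$ matrix, so every component of this locus has codimension at most $2$.
\end{abstract}

\maketitle

\section{\bf Introduction}

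\subsection{}
Fix an algebraically closed field $\kk$ of characteristic $p>2$ and an integer $n\ge1$ with $(p,n)\ne(3,1)$, and put $q=p^n$. We consider the algebra
$$\OO_n=\kk[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$$
and the Jacobson--Witt algebra $\LL=\Der(\OO_n)$, of dimensions $q$ and $nq$ respectively. The group $G=\mathrm{Aut}(\OO_n)$ acts on $\LL$ by conjugation. By \cite{P91}, the characteristic polynomial of $D\in\LL$ on $\OO_n$ is
\begin{equation}\label{chi}
\chi_D(t)=t^{p^n}+\sum_{i=0}^{n-1}\psi_i(D)\,t^{p^i},
\end{equation}
and the $\psi_i$ are free generators of $\kk[\LL]^G$. We write $P_\eta$ for the fibre of $\psi=(\psi_0,\ldots,\psi_{n-1})\colon\LL\to\A^n$ over $\eta=(\eta_0,\ldots,\eta_{n-1})$. A derivation $D$ is \emph{regular} if its centraliser $\cc_\LL(D)$ is of minimal dimension.

\subsection{}
In \cite{P14}, Premet established an analogue for $\LL$ of Kostant's criterion \cite{K63}. He showed that the following conditions are equivalent: $D$ is regular; the $\dd\psi_i$ are linearly independent at $D$; $D$ is a smooth point of its fibre; the kernel of $D$ on $\OO_n$ is $\kk1$. He also gave a normal form for such $D$, and proved that $P_\eta$ is normal if and only if it is smooth, if and only if $\eta_0\ne0$.

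The proofs in \cite{P14} use the conjugacy theorem for tori of $\LL$, Block's theorem on differentiably simple rings \cite{Bl69}, and the analysis of the nilpotent cone in \cite{P91}. Derivations that preserve the maximal ideal $\m$ of $\OO_n$ require a separate case analysis. For non-normality, a divisor of singular points of $P_\eta$ is constructed explicitly from Skryabin's canonical forms \cite{Sk14}.

Two other papers cover parts of the result for $p>3$. Bois \cite[\S1.2]{Bo08} showed that a derivation with kernel $\kk1$ is regular, and decomposed it along a tensor factorisation of $\OO_n$. Chang \cite[\S3]{Ch14} proved that the kernel condition is equivalent to the differential one, again treating separately the derivations that preserve $\m$, and he determined the smooth fibres.

\subsection{}
Our aim is to give a simpler proof of Theorems~1--3 of \cite{P14}, under the same hypotheses. They are contained in Theorems~\ref{t1}--\ref{t3} below. Consider
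$$\Sc=\{D\in\LL\mid \Ker D\ne\kk1\}.$$
This is the locus where the $q\times(q-1)$ matrix of $D\colon\m\to\OO_n$ drops rank, so all its components have codimension at most $2$ in $\LL$. We use this bound twice.

In Section~3 it shows that for $n\ge2$ a general point of any component of $\Sc$ does not preserve $\m$. The difficult case of the differential criterion then follows from the easy one by taking closures.

In Section~4 it replaces the construction of a singular divisor. Since $\psi_0$ vanishes on $\Sc$, a fibre with $\eta_0=0$ is cut out of $\Sc$ by only $n-1$ equations. Its singular locus therefore has codimension at most $n+1$ in $\LL$, while the fibre itself has codimension $n$.

\subsection{}
No result about $\LL$ is quoted without proof in what follows; even \eqref{chi} and the reducedness of the fibres are reproved. Several of the steps are not new, however. Lemma~\ref{l1}, the identity \eqref{diff} and the derivation $e_n$ of Subsection~3.3 come from \cite{P91}, and the count of Jordan blocks in part~(b) of the proof of Theorem~\ref{t1} is from \cite{P14}. Part~(a) of that proof adapts a computation in \cite[Proposition~3.3]{Ch14}. Part~(c) is a version of the easy case in \cite{P14} and \cite{Ch14}; the element $fD$ used there already occurs in \cite{Bo08}. The Jordan chains in the proof of Theorem~\ref{t2} are those of \cite[\S1.2]{Bo08}. Lemma~\ref{l5} refines the method by which the dimension of the nilpotent cone is computed in \cite[\S2.2]{P14}. We have not seen the two applications of the determinantal bound elsewhere.

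\section{\bf Notation and preliminaries}

\subsection{}
For $f\in\OO_n$ let $f(0)$ be its constant term. Every $f\in\m$ satisfies $f^p=0$. Hence, if $y_1,\ldots,y_n\in\m$ give a basis of $\m/\m^2$, there is $\sigma\in G$ with $\sigma(y_i)=x_i$ for all $i$. We call such $y_i$ \emph{coordinates}. The partial derivatives $\partial_1,\ldots,\partial_n$ form an $\OO_n$-basis of $\LL$. The subspaces $\LL_{(j)}=\m^{j+1}\LL$, $j\ge-1$, satisfy $[\LL_{(i)},\LL_{(j)}]\subseteq\LL_{(i+j)}$, and $\LL_{(0)}$ has codimension $n$. We shall often use the rule
\begin{equation}\label{leib}
[D,fY]=D(f)Y+f[D,Y]\qquad(D,Y\in\LL,\ f\in\OO_n).
\end{equation}
We write $D=\Ds+\Dn$ for the Jordan decomposition of $D$ on $\OO_n$, and $\ttt_D$ for the torus spanned by the $\Ds^{p^j}$, $j\ge0$.

A \emph{$p$-polynomial} is a linear combination $a(t)$ of the $t^{p^i}$, $i\ge0$. Its roots form an $\Fp$-space, and $a(\ad D)=\ad a(D)$ for all $D\in\LL$. Conversely, $\prod_{\mu\in\Lambda}(t-\mu)$ is a $p$-polynomial for any finite $\Fp$-subspace $\Lambda$ of $\kk$.

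We need three standard facts from algebraic geometry.
\begin{itemize}
\item[(A)] Let $X,Y$ be irreducible closed subsets of $\A^N$ or of $\PP^N$, and put $d=\dim X+\dim Y-N$. Every component of $X\cap Y$ has dimension at least $d$. In the projective case, $X\cap Y\ne\emptyset$ if $d\ge0$. See \cite[I.7.1, I.7.2]{H}.
\item[(B)] Let $X\subseteq\A^N$ be the zero set of $f_1,\ldots,f_c$, and suppose that each component of $X$ has a point at which the $\dd f_i$ are linearly independent. Then $X$ has pure codimension $c$, the $f_i$ generate its ideal, and $\Sing X$ is the set of points of $X$ at which the $\dd f_i$ are dependent. This is the Jacobian criterion combined with the unmixedness theorem \cite[\S17]{M}.
\item[(C)] A smooth variety is normal, and the singular locus of a normal variety has codimension at least $2$. See \cite[II.8.22A]{H}.
\end{itemize}

\subsection{}
We begin with the characteristic polynomials of $D$ and $\ad D$.

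\begin{lemma}\label{l1}
For every $D\in\LL$ the polynomial $\chi_D$ has the form \eqref{chi}, and $\ad D$ has characteristic polynomial $\chi_D^n$. The minimal dimension of a centraliser in $\LL$ is $n$.
\end{lemma}

\begin{proof}
The derivations with $q$ distinct eigenvalues on $\OO_n$ form an open set $U$. It contains $\sum\lambda_ix_i\partial_i$ whenever the $\lambda_i$ are linearly independent over $\Fp$, so it is dense.

Let $D\in U$. Its eigenvectors span $\OO_n$, so we can pick eigenvectors $z_1,\ldots,z_n$ such that the $z_i-z_i(0)$ are coordinates. In these coordinates $D=\sum\lambda_iz_i\partial_i$ for some $\lambda_i\in\kk$. The monomials $z^a$ with $0\le a_i<p$ form a basis of $\OO_n$, and
$$D(z^a)=\Big(\sum a_i\lambda_i\Big)z^a,\qquad [D,z^a\partial_j]=\Big(\sum a_i\lambda_i-\lambda_j\Big)z^a\partial_j.$$
Thus the eigenvalues of $D$ form an $\Fp$-space and $\chi_D$ is a $p$-polynomial. Moreover, $\ad D$ is diagonalisable with the same eigenvalues, each of multiplicity $n$.

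The two assertions about characteristic polynomials are closed conditions, so they hold on all of $\LL$. So does the closed condition $\dim\cc_\LL(D)\ge n$, which is an equality on $U$.
\end{proof}

The function $\psi_i$ is homogeneous of degree $q-p^i$. Put $\psi_n=1$ and
$$r=r(D)=\min\{i\mid\psi_i(D)\ne0\}.$$
Then $\chi_D$ is the $p^r$th power of a separable $p$-polynomial. So it has $p^{n-r}$ roots, each of multiplicity $p^r$, and $0$ is one of them.

\subsection{}
For $D\in\LL$ set
$$u_D(t)=\chi_D(t)/t,\qquad W_D=\kk D+\kk D^p+\cdots+\kk D^{p^{n-1}}.$$
By the Cayley--Hamilton theorem $\chi_D(D)=0$, and so $\chi_D(\ad D)=0$ as well.

\begin{lemma}\label{l2}
Let $D\in\LL$ and $r=r(D)$.
\begin{itemize}
\item[(i)] Let $T$ be $D$ or $\ad D$. The Jordan blocks of $T$ with eigenvalue $0$ have size at most $p^r$, and the rank of $u_D(T)$ is the number of those of size exactly $p^r$.
\item[(ii)] For all $Y\in\LL$,
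\begin{equation}\label{diff}
u_D(\ad D)(Y)=-\sum_{i=0}^{n-1}(\dd\psi_i)_D(Y)\,D^{p^i}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $u_D=t^{p^r-1}v(t)$ with $v(0)\ne0$. Then $v(T)$ is invertible on the generalised $0$-eigenspace of $T$. As $T^{p^r}v(T)=0$, the operator $T^{p^r}$ vanishes on that space and $v(T)$ vanishes on the other generalised eigenspaces. This gives (i).

If $m$ is a power of $p$, then $\sum_{j<m}s^jt^{m-1-j}=(s-t)^{m-1}$ in $\kk[s,t]$. Hence the coefficient of $\varepsilon$ in $(D+\varepsilon Y)^m$ is $\sum_{j<m}D^jYD^{m-1-j}=(\ad D)^{m-1}(Y)$. Taking the coefficient of $\varepsilon$ in $\chi_{D+\varepsilon Y}(D+\varepsilon Y)=0$ gives (ii).
\end{proof}

\section{\bf The regular elements of $\LL$}

\subsection{}
Recall that $\Sc$ is the set of $D\in\LL$ with $\Ker D\ne\kk1$.

\begin{lemma}\label{l3}
The set $\Sc$ is a closed cone on which $\psi_0$ vanishes. Each of its irreducible components has dimension at least $nq-2$.
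\end{lemma}

\begin{proof}
If $D\in\Sc$, then $0$ is a multiple root of $\chi_D$, so $\psi_0(D)=0$.

Since $\OO_n=\kk1\oplus\m$, restriction to $\m$ identifies $\LL$ with a linear subspace of $\Hom_\kk(\m,\OO_n)$. Under this identification $\Sc=\LL\cap Z$, where $Z$ is the closed cone of non-injective maps. It is classical that $Z$ is irreducible of codimension $2$. Indeed, the pairs $(\ell,\varphi)$, where $\ell$ is a line in $\m$ and $\varphi(\ell)=0$, form a vector bundle of rank $q(q-2)$ over $\PP^{q-2}$. This bundle projects onto $Z$, bijectively over the maps of rank $q-2$, so $\dim Z=q(q-1)-2$. Now apply (A).
\end{proof}

\subsection{}
We can now prove the differential criterion.

\begin{theorem}\label{t1}
For $D\in\LL$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $D$ is regular;
\item[(ii)] $(\dd\psi_0)_D,\ldots,(\dd\psi_{n-1})_D$ are linearly independent;
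\item[(iii)] $\Ker D=\kk1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Assume (iii). Then $D$ has a single Jordan block with eigenvalue $0$, necessarily of size $p^r$. By Lemma~\ref{l2}(i), $u_D(D)\ne0$. The image of this operator lies in $\Ker D$, so $u_D(D)(g)=1$ for some $g\in\OO_n$. For any $Y\in\cc_\LL(D)$, formula \eqref{leib} gives
$$u_D(\ad D)(gY)=u_D(D)(g)\,Y=Y.$$
By \eqref{diff}, $\cc_\LL(D)\subseteq W_D$. Thus $\dim\cc_\LL(D)\le n$, and (i) holds.

\smallskip\noindent
(b) Assume (i). By Lemma~\ref{l1}, $\ad D$ has $n$ Jordan blocks with eigenvalue $0$, of total size $np^r$. By Lemma~\ref{l2}(i), each has size $p^r$ and $u_D(\ad D)$ has rank $n$. Now \eqref{diff} gives (ii).

\smallskip\noindent
(c) Let $\Tc$ be the closed subset of $\LL$ on which (ii) fails. It remains to prove that $\Sc\subseteq\Tc$. We first show that $\Sc\setminus\LL_{(0)}\subseteq\Tc$.

Suppose that $D\in\Sc\setminus\LL_{(0)}$ satisfies (ii). By \eqref{diff}, the image of $u_D(\ad D)$ is $W_D$. Since $\psi_0(D)=0$, we have $\chi_D=a^p$ for a $p$-polynomial $a$ of degree $p^{n-1}$. Put $E=a(D)$, so that $E\in W_D$ and $E^p=0$. As $u_D=a^{p-1}\cdot(a/t)$ and $p\ge3$, we get
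\begin{equation}\label{EE}
D\in W_D\subseteq(\ad E)^{p-1}(\LL)\subseteq[E,[E,\LL]].
\end{equation}

Choose a nonzero $f\in\m\cap\Ker D$. We may assume that $f\in\m^2$, for otherwise $f^2\ne0$ and we use $f^2$ instead. By \eqref{leib}, multiplication by $f$ commutes with $\ad D$. It therefore preserves the image $W_D$ of $u_D(\ad D)$, and so $fD\in W_D$. Moreover, $(fD)^p=f^pD^p=0$, while $fD\ne0$ because some $D(x_i)$ is a unit.

The elements of $W_D$ commute, so $X\mapsto X^p$ is a $p$-semilinear endomorphism of $W_D$. Its image contains $D^p,\ldots,D^{p^{n-1}}$ and hence has codimension at most $1$. Its kernel thus has dimension at most $1$, which forces $E\in\kk fD\subseteq\LL_{(1)}$. Then \eqref{EE} gives $D\in\LL_{(1)}$, a contradiction.

\smallskip\noindent
(d) Let $n\ge2$. By Lemma~\ref{l3}, every component of $\Sc$ has dimension at least $nq-n=\dim\LL_{(0)}$. A component contained in $\LL_{(0)}$ would therefore equal $\LL_{(0)}$. This is impossible, since $\sum\lambda_ix_i\partial_i\notin\Sc$ when the $\lambda_i$ are linearly independent over $\Fp$. So $\Sc\setminus\LL_{(0)}$ is dense in $\Sc$, and $\Sc\subseteq\Tc$ by (c).

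Let $n=1$, so that $p\ge5$. Any $D\in\Sc\cap\LL_{(0)}$ has $\chi_D=t^p$, hence acts as zero on the line $\m/\m^2$ and lies in $\LL_{(1)}$. So it is enough to show that $\LL_{(1)}\subseteq\Tc$. If $D\in\LL_{(1)}\setminus\LL_{(2)}$, then $D$ is nilpotent and \eqref{diff} reads
$$(\ad D)^{p-1}(Y)=-(\dd\psi_0)_D(Y)\,D.$$
The left side lies in $\LL_{(p-2)}\subseteq\LL_{(2)}$, so $(\dd\psi_0)_D=0$. Such $D$ are dense in $\LL_{(1)}$, and we are done.
\end{proof}

\subsection{}
We turn to the normal form. For $0\le s\le n$ put
$$e_s=\partial_1+x_1^{p-1}\partial_2+\cdots+x_1^{p-1}\cdots x_{s-1}^{p-1}\partial_s,$$
with $e_0=0$. Given $y_1,\ldots,y_s\in\m$ and an integer $0\le j<p^s$ with base $p$ expansion $j=a_1+a_2p+\cdots+a_sp^{s-1}$, write $y^{[j]}=y_1^{a_1}\cdots y_s^{a_s}$.

\begin{lemma}\label{l4}
Suppose that $D\in\LL$ and $y_1,\ldots,y_s\in\m$ satisfy $D(y_i)=y_1^{p-1}\cdots y_{i-1}^{p-1}$ for all $i$, the empty product being $1$. Then $D(y^{[j]})\in\Fp^\times\, y^{[j-1]}$ for $0<j<p^s$. In particular, $D^j(y^{[j]})$ is a nonzero constant.
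\end{lemma}

\begin{proof}
Let $a_i$ be the first nonzero digit of $j$, and expand $D(y^{[j]})$ by the Leibniz rule. Differentiating $y_i^{a_i}$ produces $a_iy^{[j-1]}$. Differentiating a later factor produces a multiple of $y_i^{a_i+p-1}=0$.
\end{proof}

In particular, $e_s$ acts on the subalgebra generated by $x_1,\ldots,x_s$ as one nilpotent Jordan block of size $p^s$, with basis the $x^{[j]}$.

\begin{theorem}\label{t2}
For $D\in\LL$ and $r=r(D)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $D$ is regular;
\item[(ii)] there are $\sigma\in G$, $\epsilon_i\in\{0,1\}$ and $\lambda_i\in\kk$ such that
$$\sigma(\Dn)=e_r,\qquad\sigma(\Ds)=\sum_{i=r+1}^n\lambda_i(\epsilon_i+x_i)\partial_i,$$
and the $(\epsilon_i+x_i)\partial_i$ with $r<i\le n$ span $\sigma(\ttt_D)$;
\item[(iii)] every Jordan block of $\Dn$ on $\OO_n$ has size $p^r$.
\end{itemize}
\end{theorem}

\begin{proof}
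Let $B$ be the generalised $0$-eigenspace of $D$ in $\OO_n$. It has dimension $p^r$.

\smallskip\noindent
(a) Assume (i). By Theorem~\ref{t1}, $D$ acts on $B$ as a single Jordan block, so $D(B)=\Ker D^{p^r-1}$. We construct $y_1,\ldots,y_r\in\m$ as in Lemma~\ref{l4} one at a time. If $y_1,\ldots,y_s$ have been found and $s<r$, then $y^{[p^s-1]}$ is killed by $D^{p^s}$ and so lies in $D(B)$. Choose a preimage and subtract its constant term to get $y_{s+1}$.

These elements are linearly independent modulo $\m^2$. Indeed, $y_l=y^{[p^{l-1}]}$, so by Lemma~\ref{l4} the $r\times r$ matrix with entries $(D^{p^{i-1}}y_l)(0)$ is triangular with nonzero diagonal. On the other hand, the derivations $D^{p^{i-1}}$ map $\m^2$ into $\m$.

Let $z$ be an eigenvector of $D$ with eigenvalue $\mu$. Then $(D-\mu)(bz)=D(b)z$ for all $b\in\OO_n$. So, up to nonzero scalars, the elements $y^{[j]}z$ with $0\le j<p^r$ form a Jordan chain ending in $z$. They are therefore a basis of the generalised $\mu$-eigenspace, which has dimension $p^r$.

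It follows that $y_1,\ldots,y_r$ and the eigenvectors of $D$ generate $\OO_n$. Hence we can complete $y_1,\ldots,y_r$ to a system of coordinates by elements $y_i=z_i-z_i(0)$, $r<i\le n$, where $D(z_i)=\lambda_iz_i$. After rescaling $z_i$ we have $\epsilon_i:=z_i(0)\in\{0,1\}$. If $\sigma\in G$ sends each $y_i$ to $x_i$, then
$$\sigma(D)=e_r+\sum_{i=r+1}^n\lambda_i(\epsilon_i+x_i)\partial_i.$$
The two summands commute, the first is nilpotent and the second is diagonalisable. So they are $\sigma(\Dn)$ and $\sigma(\Ds)$.

The eigenvalues of the second summand are the $\Fp$-linear combinations of the $\lambda_i$, and there are $p^{n-r}$ of them. Thus the $\lambda_i$ are linearly independent over $\Fp$, and the Moore matrix $(\lambda_i^{p^j})$, $0\le j<n-r$, is invertible. Since $\sigma(\Ds)^{p^j}=\sum_i\lambda_i^{p^j}(\epsilon_i+x_i)\partial_i$, the description of $\sigma(\ttt_D)$ follows. This proves (ii).

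\smallskip\noindent
(b) The operator $e_r$ commutes with multiplication by $x_{r+1},\ldots,x_n$, so all its Jordan blocks on $\OO_n$ have size $p^r$. Thus (ii) implies (iii).

If (iii) holds, then $\Dn$ acts on the direct summand $B$ as a single block. As $D$ and $\Dn$ agree on $B$, we get $\Ker D=\kk1$, and $D$ is regular by Theorem~\ref{t1}.
\end{proof}

\section{\bf Singularities of the fibres of $\psi$}

\subsection{}
We first bound the nonregular part of a fibre from above.

\begin{lemma}\label{l5}
For every $\eta\in\A^n$ we have $\dim(\Sc\cap P_\eta)\le nq-n-1$.
\end{lemma}

\begin{proof}
Let $V$ be the $(n+1)$-dimensional space spanned by $e_n$ and $x_1\partial_1,\ldots,x_n\partial_n$. In the basis $x^{[0]},\ldots,x^{[q-1]}$ of $\OO_n$, the operator $e_n$ is strictly triangular and the $x_i\partial_i$ are diagonal. So the only nilpotent elements of $V$ are the multiples of $e_n$. As $\Ker e_n=\kk1$, we obtain $V\cap\Sc\cap P_0=\{0\}$.

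Take the closure of $\Sc\cap P_\eta$ in $\PP(\LL\oplus\kk)=\PP^{nq}$. Since $\Sc$ is a cone and the $\psi_i$ are homogeneous of positive degree, its points at infinity lie in $\PP(\Sc\cap P_0)$. The closure thus misses the $n$-dimensional subspace $\PP(V)$ of the hyperplane at infinity, and (A) gives the bound.
\end{proof}

\subsection{}
The matching lower bound, for $\eta_0=0$, comes from Lemma~\ref{l3}.

\begin{theorem}\label{t3}
For every $\eta\in\A^n$ the fibre $P_\eta$ is nonempty of pure dimension $nq-n$, and its smooth points are exactly its regular elements. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\eta_0\ne0$;
\item[(ii)] all elements of $P_\eta$ are regular semisimple;
\item[(iii)] $P_\eta$ is smooth;
\item[(iv)] $P_\eta$ is normal.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Write
$$t^{p^n}+\sum_{i=0}^{n-1}\eta_it^{p^i}=\prod_{\mu\in\Lambda}(t-\mu)^{p^r},$$
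where $\Lambda$ is an $\Fp$-space with a basis $\lambda_{r+1},\ldots,\lambda_n$. This is the characteristic polynomial of $h=\sum_{i>r}\lambda_ix_i\partial_i$, so $h\in P_\eta$.

By (A), every component of $P_\eta$ has dimension at least $nq-n$. By Lemma~\ref{l5} it is not contained in $\Sc$, so by Theorem~\ref{t1} it has a point at which the $\dd\psi_i$ are independent. Now (B) and Theorem~\ref{t1} show that $P_\eta$ has pure dimension $nq-n$, that the $\psi_i-\eta_i$ generate its ideal, and that
$$\Sing P_\eta=\Sc\cap P_\eta$$
is the set of nonregular elements of $P_\eta$.

\smallskip\noindent
(b) If $\eta_0\ne0$, then each $D\in P_\eta$ has $q$ distinct eigenvalues, so it is semisimple and regular. Thus (i) implies (ii). By part (a), (ii) implies (iii), and by (C), (iii) implies (iv).

\smallskip\noindent
(c) Let $\eta_0=0$. Since $\psi_0$ vanishes on $\Sc$,
$$\Sing P_\eta=\{D\in\Sc\mid\psi_i(D)=\eta_i\ \text{ for }1\le i\le n-1\}.$$
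This set contains $h$, because $r\ge1$ and so $h(x_1)=0$. By Lemma~\ref{l3} and (A), each of its components has dimension at least
$$(nq-2)-(n-1)=\dim P_\eta-1.$$
By (C), $P_\eta$ is not normal. Thus (iv) implies (i).
\end{proof}

\begin{rem}
(1) Together with Lemma~\ref{l5}, part (c) shows that $\Sing P_\eta$ has \emph{pure} codimension $1$ in $P_\eta$ whenever $\eta_0=0$.

\smallskip\noindent
(2) The fibres are irreducible by \cite{P91}. We did not use this, but it follows quickly. By Theorem~\ref{t2} and Lemma~\ref{l5}, the orbit $G\cdot e_n$ is dense in $P_0$. The group $G$ is irreducible, being an open subset of $\m^n$. Hence $\kk[P_0]=\kk[\LL]/(\psi_0,\ldots,\psi_{n-1})$ is a domain. The $\psi_i$ form a homogeneous regular sequence, so, as in \cite{K63}, $\kk[P_0]$ is the associated graded ring of $\kk[P_\eta]$. Therefore $\kk[P_\eta]$ is a domain too.

\smallskip\noindent
(3) The restrictions on $(p,n)$ are used only in parts (c) and (d) of the proof of Theorem~\ref{t1}, and they cannot be dropped. For $(p,n)=(3,1)$ the derivation $x_1^2\partial_1$ is regular but kills $x_1^2$. For $p=n=2$ the derivation $(1+x_1)(1+x_2)\partial_2$ kills $x_1$, although its centraliser is the plane spanned by $(1+x_2)\partial_2$ and $x_1(1+x_2)\partial_2$.
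\end{rem}

\end{document}
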